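# On the power of eigenvalue tests of uniformity on high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson–Stephens tests reject uniformity on the unit sphere of $\mathbb R^p$ when an extreme eigenvalue of the sample covariance matrix is far from $1/p$. Cutting, Paindaveine and Verdebout found the joint limit law of these eigenvalues for fixed $p$ under contiguous axial alternatives, and left the high-dimensional power problem open. We solve this problem for every rate of growth of $p$, uniformly over all rotationally symmetric alternatives. No density, moment or contiguity assumption is made. For the smallest eigenvalue we require only $n-p\to\infty$, which is necessary. The powers are given by an explicit formula involving the Bloemendal–Virág distributions. Against Watson alternatives, the tests have a phase transition at concentration $\pm p^{3/2}/\{2(\sqrt n\pm\sqrt p)\}$, and we find their power throughout the critical window. We also show that the fixed-dimensional critical value of the largest-eigenvalue test stays valid if and only if $p=o(n^{3/7})$.

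*MSC:* Primary 62H11, 62F05; secondary 60B20.

*Keywords:* Axial data, high-dimensional statistics, phase transition, rotational symmetry, tests of uniformity, Tracy–Widom law.

## 1. Introduction

Let $X_1,\dots,X_n$ be a random sample on the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$. When the observations represent axes, their mean cannot reveal a departure from uniformity. One then turns to the matrix $S_n=n^{-1}\sum_iX_iX_i'$ and its eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_p$. The test of Bingham (1974) uses the variance of these eigenvalues. The tests of Anderson and Stephens (1972) are aimed at departures along one unknown axis, and reject for large values of
$$T_+=\sqrt n\,(p\hat\lambda_1-1)\qquad\text{or}\qquad T_-=-\sqrt n\,(p\hat\lambda_p-1).$$

Cutting, Paindaveine and Verdebout (2020), henceforth CPV, obtained in their Theorem 5.1 the joint limit of $(T_+,T_-)$ for fixed $p$. Their result covers uniformity and contiguous alternatives with density proportional to $f(\kappa_n(x'\theta)^2)$. The limit is formed from the extreme eigenvalues of a shifted traceless Gaussian matrix. They closed by asking for the non-null powers of the Bingham and Anderson–Stephens tests when $p$ grows with $n$.

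For the Bingham test, the question was answered by Cutting, Paindaveine and Verdebout (2022). Jiang and Pham (2025) extended the study of minimax rates in the Watson model to $p\gg n$, and Pham (2026) found the detection threshold of the packing test. For the extreme eigenvalues, null Tracy–Widom limits follow from Bao, Pan and Zhou (2012) and Pillai and Yin (2012) when $p/n$ has a limit in $(0,\infty)\setminus\{1\}$. Tracy–Widom limits for other vectors with dependent coordinates are given by Wen et al. (2022) and in the recent preprints [P1] and [P2]. For Gaussian data, the phase transition caused by a spike was discovered by Baik, Ben Arous and Péché (2005), and its critical window in the real case was described by Bloemendal and Virág (2013) and Mo (2012). Li, Valkó and Xu (2026) treated the unspiked Gaussian lower edge when $n-p$ diverges slowly. We know of no result for spherical data that covers the critical window or arbitrary ratios $p/n$.

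We determine the asymptotic power of the eigenvalue tests against every sequence of rotationally symmetric alternatives, with $p\to\infty$ at any rate. For light-tailed alternatives, the transition occurs where the Gaussian theory predicts. In general it does not, and the power is not a function of the population covariance matrix. The proof uses no local law. It combines a moment bound for determinants with a convexity argument that passes from Gaussian vectors to their directions.

Section 2 introduces the alternatives and the limit laws. Section 3 states the main theorem. Section 4 derives explicit powers, in particular for the alternatives of CPV. Section 5 says what remains open. All proofs are in the appendix.

## 2. Rotationally symmetric distributions and limit laws

A sample from a distribution that is rotationally symmetric about $\theta\in\mathcal S^{p-1}$ can be written as
$$X_i=t_i\theta+(1-t_i^2)^{1/2}U_i,\qquad i=1,\dots,n.\tag{2.1}$$
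Here $t_i=X_i'\theta$, and the $U_i$ are independent, uniform on the unit sphere of $\theta^\perp\simeq\mathbb R^{p-1}$, and independent of $t=(t_1,\dots,t_n)'$. We write $\mathrm P_t$ for the law of (2.1) when $t\in[-1,1]^n$ is held fixed.

The alternatives of CPV have density proportional to $f(\kappa(x'\theta)^2)$. The function $f$ belongs to the class $\mathcal F$ of nonnegative increasing functions that are twice differentiable at zero with $f(0)=f'(0)=1$. The choice $f=\exp$ gives the Watson distributions.

We treat both ends of the spectrum at once, using a sign $s\in\{+,-\}$. Throughout, **$p=p_n\to\infty$, and $n-p\to\infty$ whenever $s=-$.** Put
$$\varphi=s\sqrt{n/p},\qquad \nu=\Big(\frac{n}{(1+\varphi)^2}\Big)^{1/3},\qquad z(x)=(1+\varphi)^2+\frac{\varphi x}{\nu^2}.$$
These quantities depend on $s$. If $s=+$, or if $s=-$ and $n\ge2p$, then $\nu\asymp\min(n,p)^{1/3}$. In the remaining case, $\nu\asymp n(n-p)^{-2/3}$ and $\nu|1+\varphi|\asymp(n-p)^{1/3}$. Hence
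$$\nu\to\infty,\qquad \nu=o(\min(n,p)),\qquad \frac{\nu|1+\varphi|}{1+|\varphi|}\to\infty.\tag{2.2}$$

Let $\lambda_+(M)$ and $\lambda_-(M)$ be the largest and smallest eigenvalues of a symmetric matrix $M$, and define
$$\ell_s(M)=\frac{\nu^2}{\varphi}\{\lambda_s(M)-(1+\varphi)^2\},\qquad L_s=\ell_s(nS_n).$$
The statistic $L_s$ is a standardized version of $T_s$, since
$$T_s=2\sqrt p+\frac{sp}{\sqrt n}+\frac{\sqrt p}{\nu^2}L_s.\tag{2.3}$$

We recall the limit laws from Bloemendal and Virág (2013). Let $\mathcal B$ be a standard Brownian motion. For $w\in(-\infty,\infty]$, consider on $L^2(0,\infty)$ the quadratic form
$$\mathcal H_w(f)=\int_0^\infty\{f'(x)^2+xf(x)^2\}\,dx+2\int_0^\infty f^2\,d\mathcal B+wf(0)^2,$$
where $w=\infty$ stands for the constraint $f(0)=0$. Almost surely, it has discrete spectrum $\Lambda_0(w)<\Lambda_1(w)<\cdots$. Set
$$F(x,w)=\mathrm P[-\Lambda_0(w)\le x],\qquad F(x,-\infty)=0.$$
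Then $F(\cdot,\infty)$ is the real Tracy–Widom distribution function. By Theorem 1.7 of that paper, $F(x,w)\to F(x,\pm\infty)$ as $w\to\pm\infty$, and $F$ solves $\partial_xF+2\partial_w^2F+(x-w^2)\partial_wF=0$.

Each $\Lambda_k(w)$ has an atomless law, because it is strictly increasing when $\mathcal B$ is moved in the Cameron–Martin direction $1-e^{-x}$. Also, $\Lambda_0(w)$ is concave and nondecreasing in $w$. Thus $F$ is monotone in each argument and continuous on $\mathbb R\times[-\infty,\infty]$.

## 3. The extreme eigenvalues under arbitrary alternatives

The alternative enters through the numbers
$$a_i=\frac{t_i^2}{\varphi+t_i^2},\qquad b_i=(1+\varphi)a_i\in[0,1].$$
Define
$$D=\sum_{i=1}^na_i-\varphi,\qquad W(x)=\frac{\nu(1+\varphi)\{z(x)-\sum_ib_i\}}{\sum_ib_i(1-b_i)}.$$
If the denominator vanishes, $W(x)$ is $+\infty$ when the numerator is positive and $-\infty$ otherwise. Finally, put
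$$\Pi_s(x)=F\Big(x+\frac{\min(D,0)}{\nu},\,W(x)\Big).$$

**Theorem 3.1.** *Let $p\to\infty$ at an arbitrary rate. The following statements hold uniformly for $x,y$ in compact sets.*

*(i) For $s=+$, and also for $s=-$ if $n-p\to\infty$,*
$$\sup_{t\in[-1,1]^n}\big|\mathrm P_t[L_s<x]-\Pi_s(x)\big|\to0.$$

*(ii) If $n-p\to\infty$, then*
$$\sup_{t\in[-1,1]^n}\big|\mathrm P_t[L_+<x,\ L_-<y]-\Pi_+(x)\Pi_-(y)\big|\to0.$$

The condition on $n-p$ cannot be removed. If $p>n$, then $\hat\lambda_p=0$. If $n-p$ is positive and bounded, then $L_-\le\sqrt{np}/\nu=O(1)$, which excludes even a null Tracy–Widom limit.

Let $F(q_\alpha,\infty)=1-\alpha$, and let $\psi_s$ be the test that rejects uniformity when $L_s\ge q_\alpha$. Averaging over $t$ shows that, uniformly over all rotationally symmetric distributions, the power of $\psi_s$ is
$$1-\mathrm E[\Pi_s(q_\alpha)]+o(1).\tag{3.1}$$
The two-sided test rejects when $\max(L_+,L_-)\ge q$, where $F(q,\infty)^2=1-\alpha$. Its power is $1-\mathrm E[\Pi_+(q)\Pi_-(q)]+o(1)$. By (2.3), part (ii) also covers the statistic $\max(T_+,T_-)$ of CPV for $p=O(n^{3/7})$. This is the range in which both components of that statistic matter under the null hypothesis.

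The quantity $D$ is the effective signal strength. An eigenvalue leaves the bulk when $D$ crosses one, and $W(x)$ locates the alternative within the critical window. A large negative $D$ creates no outlier at this end of the spectrum, but it moves the edge of the bulk outwards. This explains the shift in the first argument of $F$.

## 4. Explicit asymptotic powers

Consider now random samples from rotationally symmetric distributions that may change with $n$. Write
$$g_2=\mathrm E[t_1^2],\qquad g_4=\mathrm E[t_1^4],\qquad \vartheta_n=\sqrt{n/p}\,(pg_2-1).$$

**Corollary 4.1.** *Assume that $g_4=O(g_2^2)$. If $s=-$, assume also that $\vartheta_n$ is bounded above or that $\limsup p/n<1$. Then*
$$\mathrm P[L_s<x]=F\Big(x+\frac{\min(s\vartheta_n,0)}{\nu},\ \nu(1-s\vartheta_n)\Big)+o(1).$$
*If the assumptions hold for both signs, then $\mathrm P[L_+<x,L_-<y]=\mathrm P[L_+<x]\,\mathrm P[L_-<y]+o(1)$.*

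Under uniformity $\vartheta_n=0$. Hence $L_+$ and $L_-$ have independent Tracy–Widom limits, and the tests of Section 3 have asymptotic level $\alpha$.

Under the assumptions of the corollary, the power of $\psi_s$ tends to $\alpha$ if $0\le s\vartheta_n\le1-\varepsilon$, and to one if $s\vartheta_n\ge1+\varepsilon$. CPV observed that the largest eigenvalue also detects girdle alternatives, for which $\vartheta_n<0$. Since $\vartheta_n\ge-\sqrt{n/p}$, this effect disappears once $p/n^{3/5}\to\infty$.

CPV calibrate $T_+$ by the upper $\alpha$-quantile $c_{p,\alpha}$ of the largest eigenvalue of their limiting $p\times p$ Gaussian matrix. The next result gives the exact range of validity of that calibration.

**Corollary 4.2.** *Under uniformity,*
$$\mathrm P[T_+>c_{p,\alpha}]=1-F\Big(\frac{q_\alpha-p^{7/6}/\sqrt n}{(1+\sqrt{p/n})^{4/3}},\infty\Big)+o(1).$$
*This tends to $\alpha$ if and only if $p=o(n^{3/7})$, and it tends to one if $p/n^{3/7}\to\infty$.*

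We turn to the alternatives of CPV.

**Corollary 4.3.** *(i) Under Watson distributions, for every sequence $(\kappa_n)$ with $s\kappa_n>0$,*
$$\mathrm P[L_s<x]=F\Big(x,\ \nu\Big\{\frac{p-2\kappa_n}{2\kappa_n\varphi}-1\Big\}\Big)+o(1).$$
*The transition therefore occurs at $\kappa=s\,p^{3/2}/\{2(\sqrt n+s\sqrt p)\}$.*

*(ii) Let $f\in\mathcal F$, $p=o(n)$ and $\kappa_n=\tau_np/\sqrt n$ with $\tau_n=O(\sqrt p)$. Assume that $\kappa_n$ is bounded above or that $f(u)\le Ce^{Cu}$ for $u\ge0$. Then Corollary 4.1 applies, with*
$$\vartheta_n=\frac{2\tau_n}{\sqrt p}+O\Big(\frac1p+\sqrt{\frac pn}\Big).$$
*The thresholds are thus $\tau_n\sim\pm\sqrt p/2$, whatever $f$ is.*

Without a bound on the kurtosis of $t_1$, the transition can be both displaced and smoothed. Let $\Phi$ be the standard normal distribution function.

**Corollary 4.4.** *If $p=o(n)$, $\vartheta_n\to\vartheta\in\mathbb R$ and $pg_4\to\sigma^2>0$, then the power of $\psi_s$ converges to*
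$$\alpha+(1-\alpha)\,\Phi\Big(\frac{s\vartheta-1-\sigma^2}{\sigma}\Big).$$

For example, let $t_1=\pm1$ with probability $1/(2p)$ each, and $t_1=0$ otherwise. The covariance matrix is then exactly that of the uniform law, but the limiting power is $\alpha+(1-\alpha)\Phi(-2)$.

## 5. Final comments and open questions

Theorem 3.1 gives the whole asymptotic power function of the one-sided eigenvalue tests, and of their balanced two-sided version, under rotational symmetry. It describes the eigenvalues on the scale of their null fluctuations. When $L_s$ diverges, it yields consistency of the test but not the fluctuations of the outlying eigenvalue. We also give no rate of convergence. For bounded $n-p$, the smallest eigenvalue lies at a hard edge, where the laws of Ramírez and Rider (2017) should replace $F$. Alternatives with several distinguished axes are another natural extension.

## Appendix A. Two preliminary results

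Below, $C$ and $c_0$ are positive constants whose values may change, and $|\cdot|$ is the Euclidean norm. We write $e_k(M)$ for the $k$th elementary symmetric function of the eigenvalues of $M$. For a real symmetric matrix $A$, put
$$N(A)=|\operatorname{tr}A|+(\operatorname{tr}A^2)^{1/2}.$$

The idea of excluding eigenvalues through second moments of the coefficients of a characteristic polynomial comes from Bordenave, Chafaï and García-Zelada (2022), who used it for matrices with independent entries. We need a version for Haar matrices.

**Lemma A.1.** *Let $A,B$ be real symmetric $n\times n$ matrices, and let $O$ be Haar distributed on $\mathrm O(n)$. For a universal constant $C$ and $1\le k\le n$,*
$$\|e_k(AOBO')\|_{L^2}\le\{CN(A)N(B)/n\}^k.$$

**Proof.** We may take $A=\operatorname{diag}(x_i)$ and $B=\operatorname{diag}(y_i)$ with $N(A)=N(B)=1$.

*Step 1: a Gaussian bound.* Let $Z$ be an $n\times n$ standard Gaussian matrix, and write $x_I=\prod_{i\in I}x_i$. By the Cauchy–Binet formula,
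$$e_k(AZBZ')=\sum_{|I|=|J|=k}x_Iy_J\det(Z_{IJ})^2.$$
For $|I|=|J|=j$, let $Q_{IJ}$ be the projection of $\det(Z_{IJ})^2$ on the Hermite polynomials of degree $2j$. Its Hermite monomials have degree two in each row of $I$ and each column of $J$, and degree zero elsewhere. The $Q_{IJ}$ are therefore orthogonal. Moreover,
$$\mathrm EQ_{IJ}^2\le\mathrm E\det(Z_{IJ})^4=\prod_{i\le j}i(i+2)\le3^jj!^2.$$

For $|I|=|J|=k$, Wick's product formula expresses $\det(Z_{IJ})^2$ as the sum of $(k-j)!\,Q_{I_0J_0}$ over all $I_0\subset I$ and $J_0\subset J$ of common size $j\le k$. Hence
$$e_k(AZBZ')=\sum_{j=0}^k(k-j)!\sum_{|I|=|J|=j}x_Iy_J\,e_{k-j}(A_{I^cI^c})\,e_{k-j}(B_{J^cJ^c})\,Q_{IJ}.$$
Here $|\sum_{i\notin I}x_i|\le\sqrt k$. The inequality $|1+\zeta|\le\exp(\Re\zeta+|\zeta|^2/2)$ and Cauchy's estimate on the circle of radius $\sqrt l$ give
$$|e_l(A_{I^cI^c})|\le l^{-l/2}e^{3k/2}\qquad(l\le k),$$
and likewise for $B$. Since $\sum_{|I|=j}x_I^2\le1/j!$, we obtain
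$$\mathrm E\,e_k(AZBZ')^2\le e^{6k}\sum_{j\le k}3^j\le C^{2k}.\tag{A.1}$$

*Step 2: from Gaussian to Haar.* Let $\mathcal V$ be the complex span of the operators $\xi\xi'$ on $\wedge^k\mathbb R^n$, where $\xi$ is decomposable. It contains $\wedge^kA$ and $\wedge^kB$. It is invariant under $\pi(g)X=(\wedge^kg)X(\wedge^kg)'$ for $g\in\mathrm{GL}(n)$. For the Hilbert–Schmidt product,
$$e_k(AgBg')=\langle\wedge^kA,\pi(g)\wedge^kB\rangle.$$
As an $\mathrm O(n)$-module, $\mathcal V$ is generated by one vector fixed by $\mathrm O(k)\times\mathrm O(n-k)$. It is thus a quotient of $L^2$ of the Grassmannian. These groups form a Gelfand pair, so $\mathcal V$ is an orthogonal sum of pairwise inequivalent irreducible modules $\mathcal V_j$.

Write $Z=OP$, where $P=(Z'Z)^{1/2}$ is independent of the Haar matrix $O$. The operator $\mathrm E\pi(P)$ commutes with $\mathrm O(n)$, so it acts as a scalar $\mu_j$ on $\mathcal V_j$. We have $\mathrm E\log P=hI$, where
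$$2h=\frac1n\sum_{i\le n}\mathrm E\log\chi_i^2\ge\log n-C.$$
The operator $\pi(P)$ is positive, and $\log\pi(P)$ is linear in $\log P$, with mean $2khI$. For a unit vector $X\in\mathcal V_j$, Jensen's inequality gives
$$\mu_j=\mathrm E\langle X,\pi(P)X\rangle\ge e^{2kh}\ge(n/C)^k.$$
Matrix coefficients of different $\mathcal V_j$ are orthogonal in $L^2(\mathrm O(n))$. Therefore
$$\|e_k(AOBO')\|_{L^2}\le(C/n)^k\,\big\|\mathrm E[e_k(AZBZ')\mid O]\big\|_{L^2},$$
and (A.1) completes the proof. $\square$

From now on, $G$ is a $(p-1)\times n$ matrix with independent $\mathcal N(0,1/p)$ entries. For a deterministic unit vector $v\in\mathbb R^n$ and fixed $w\in(-\infty,\infty]$, put
$$\gamma_w=\frac{\varphi}{1+w/\nu}\quad(\gamma_\infty=0),\qquad Y_s(w,v)=\ell_s\big(G(I+\gamma_wvv')G'\big).$$

**Lemma A.2.** *We have $Y_s(w,v)\Rightarrow-\Lambda_0(w)$. With the same normalization, the $(k+1)$th eigenvalue from that end of the spectrum converges to $-\Lambda_k(w)$. If $n-p\to\infty$, then $Y_+(w,v)$ and $Y_-(w',v)$ are asymptotically independent for all $w,w'\in(-\infty,\infty]$.*

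**Proof.** Theorem 1.1 of Bloemendal and Virág (2013) concerns an $n$-variate real Wishart matrix with $q$ degrees of freedom and covariance $I+\gamma vv'$. Put $m=(n^{-1/2}+q^{-1/2})^{-2/3}$. The theorem states that, if $\min(n,q)\to\infty$ and $m(1-\gamma\sqrt{q/n})\to w\in(-\infty,\infty]$, then its decreasingly ordered eigenvalues satisfy
$$m^2(nq)^{-1/2}\{\lambda_{k+1}-(\sqrt n+\sqrt q)^2\}\Rightarrow-\Lambda_k(w).$$
With $q=p-1$, this gives the marginal statements for $s=+$.

For the rest, assume $n-p\to\infty$. We adapt the variational method of Ramírez, Rider and Virág (2011) and of Bloemendal and Virág, treating both signs together.

Householder bidiagonalization started at $v$ (Dumitriu and Edelman, 2002) shows that $pG(I+\gamma_wvv')G'$ has the spectrum of the form
$$\mathcal Q(u)=(1+\gamma_w)\xi_1^2u_1^2+\sum_{j=1}^{p-1}(\zeta_ju_j+s\xi_{j+1}u_{j+1})^2,\qquad u_p=0.$$
The variables $\xi_j\sim\chi_{p-j}$ and $\zeta_j\sim\chi_{n-j}$ are independent and are the same for both signs. Put
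$$m_j=(\sqrt{n-j}+s\sqrt{p-j})^2,\qquad r_j=\sqrt{\frac{p-j}{n-j}},\qquad\sigma=\frac{\sqrt{np}}{\nu^2}.$$
We must find the lowest eigenvalues of $\mathcal E(u)=s\{m_0|u|^2-\mathcal Q(u)\}/\sigma$.

Let $J=\lfloor0.99p\rfloor$ and $J'=\lfloor0.98p\rfloor$. We have $m_0=np/\nu^3$ and $dm_j/dj=-sm_j/\sqrt{(n-j)(p-j)}$. It follows that
$$m_j\asymp m_0,\qquad s(m_0-m_j)/\sigma\asymp j/\nu\qquad(j\le J),\tag{A.2}$$
with asymptotic equality when $j=o(p)$.

*Step 1: removing the last coordinates.* On vectors supported in $j>J'$, the form $\mathcal Q$ is the bidiagonal model of a standard Gaussian matrix of size $(p-1-J')\times(n-J')$. We claim that the lowest eigenvalue of $\mathcal E$ on this subspace tends to infinity in probability. Passing to subsequences leaves two cases.

Suppose that $s=+$, or that $(n-p)/p$ is bounded away from zero. Then $m_0\asymp n$ and $s(\sqrt{m_0}-\sqrt{m_{J'}})\asymp\sqrt p$. The relevant singular value lies at most $O_{\mathrm P}(1)$ beyond $\sqrt{m_{J'}}$ (Davidson and Szarek, 2001, Theorem II.13). Thus $\mathcal E(u)\ge c_0\nu^2|u|^2$ on the subspace, with probability tending to one.

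Suppose that $s=-$ and $n-p=o(p)$. With probability at least $1-2^{-(n-p)}$, the smallest singular value exceeds $(n-p)/(2e\sqrt{n-J'})$ (Halko, Martinsson and Tropp, 2011, Proposition 10.4). The square of this bound eventually exceeds $2m_0$, and $m_0/\sigma\to\infty$. The claim follows.

Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and increments $O(1/p)$, such that $\chi_1=0$ for $j\ge J$ and $\chi_2=0$ for $j\le J'$. Since $\mathcal Q$ is tridiagonal,
$$|\mathcal E(u)-\mathcal E(\chi_1u)-\mathcal E(\chi_2u)|\le\frac{C\max_j\zeta_j\xi_{j+1}}{p^2\sigma}|u|^2=O_{\mathrm P}(\nu^2/p^2)|u|^2.$$
The map $u\mapsto(\chi_1u,\chi_2u)$ is an isometry. By the min–max principle, it therefore suffices to study $\mathcal E$ on vectors that vanish for $j\ge J$.

*Step 2: a change of variables.* Put $u_j=h_jf_j$, where $h_1=\sqrt{p-1}/\xi_1$ and $h_{j+1}=h_jr_j\zeta_j/\xi_{j+1}$. Completing squares gives
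$$\sigma\mathcal E(u)=\sum_jr_j\zeta_j^2h_j^2(f_{j+1}-f_j)^2+s\sum_j(m_0-V_j)h_j^2f_j^2+s(\varphi-\gamma_w)(p-1)f_1^2,\tag{A.3}$$
where
$$V_j=(1+sr_j)\zeta_j^2+\Big(1+\frac s{r_{j-1}}\Big)\xi_j^2=\sqrt{\frac{m_j}{n-j}}\,\zeta_j^2+s\sqrt{\frac{m_{j-1}}{p-j+1}}\,\xi_j^2.$$
The coefficient of $f_1^2$ in the last term of (A.3), divided by $\sigma\nu$, tends to $w$.

Up to index $J$, the increments of $\log h_j$ are independent, with means and variances $O(1/p)$. Hence $\max_{j\le k}|\log h_j|=O_{\mathrm P}(\sqrt{k/p})$ for $k\le J$. So $h_j^2$ and $r_j\zeta_j^2h_j^2/(\sigma\nu^2)$ are bounded away from zero and infinity in probability, uniformly in $j\le J$. Both tend to one uniformly on $j=O(\nu)$.

Write $s(m_j-V_j)h_j^2/\sigma=\tilde h_j^2Z_j$, with
$$\tilde h_j^2=\frac{h_j^2\xi_j^2}{p-j},\qquad Z_j=\frac{s(p-j)(m_j-V_j)}{\sigma\xi_j^2}.$$
The variable $Z_j$ depends only on $(\xi_j,\zeta_j)$, and $\tilde h_j$ depends only on earlier pairs. Both $m_j-\mathrm EV_j$ and $1+s/r_{j-1}$ are $O(|1+\varphi|)$, and $\sqrt{m_0}/\sigma=\sqrt\nu$. Chi-square moments then give, uniformly in $j\le J$,
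$$\mathrm EZ_j=O(|1+\varphi|/\sigma)=o(1),\qquad \mathrm EZ_j^4=O(\nu^2).$$
For $j=o(p)$ they also give $Z_j=-\sqrt\nu\,\{s\hat\zeta_j+\hat\xi_j+o_{L^2}(1)\}$. Here $\hat\zeta_j$ and $\hat\xi_j$ are $\zeta_j^2$ and $\xi_j^2$, centered and scaled to variance two. The martingale invariance principle yields
$$\nu^{-1}\sum_{j\le\nu x}\tilde h_j^2Z_j\Rightarrow2\mathcal B_s(x),$$
locally uniformly and jointly in $s$. The Brownian motions $\mathcal B_+$ and $\mathcal B_-$ are independent, because $\hat\xi_j+\hat\zeta_j$ and $\hat\xi_j-\hat\zeta_j$ are uncorrelated.

*Step 3: coercivity.* Divide the indices into consecutive blocks $I_1,I_2,\dots$ of length $\lceil\nu\rceil$, setting $Z_j=0$ for $j\ge J$. Let $\Omega_k$ be the largest absolute partial sum of $\tilde h_j^2Z_j/\nu$ in $I_k$. After stopping when $\tilde h_j$ exceeds a large constant, Burkholder's inequality gives $\mathrm E\Omega_k^4\le C$. Hence $\sup_kk^{-1/3}\Omega_k=O_{\mathrm P}(1)$.

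By summation by parts and the discrete Sobolev inequality, for each $\varepsilon>0$,
$$\Big|\sum_{j\in I_k}\tilde h_j^2Z_jf_j^2\Big|\le\sum_{j\in I_k}\{\varepsilon\nu^2(f_{j+1}-f_j)^2+C_\varepsilon(1+\Omega_k^2)f_j^2\}.$$
Together with (A.2), this shows that the contribution of $I_k$ to $\mathcal E$, apart from the boundary term, is at least
$$\sum_{j\in I_k}\{K_n^{-1}\nu^2(f_{j+1}-f_j)^2+(K_n^{-1}k-K_n)f_j^2\},\tag{A.4}$$
where $K_n=O_{\mathrm P}(1)$ does not depend on $k$. A negative boundary term is absorbed by the same Sobolev inequality.

*Step 4: passage to the limit.* Along a subsequence, Skorokhod's theorem lets us assume that the convergences above hold almost surely, for both signs, and that $K_n$ is bounded. Identify $(f_j)$ with its linear interpolation on the grid $(j-1)/\nu$.

Let $f$ be smooth with compact support, and with $f(0)=0$ if $w=\infty$. For its discretization, summation by parts gives $\mathcal E(u)/\nu\to\mathcal H_w(f)$ and $|u|^2/\nu\to\int f^2$. Such functions form a core of $\mathcal H_w$.

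Conversely, suppose that $|u^{(n)}|^2=\nu$ and that $\mathcal E(u^{(n)})/\nu$ is bounded above. By (A.4), the integrals $\int\{f_n'^2+(1+x)f_n^2\}$ are bounded. A subsequence of $(f_n)$ thus converges in $L^2$, locally uniformly, and with weakly convergent derivatives. Its limit $f$ has norm one, and $f(0)=0$ if $w=\infty$. Orthogonality of two such sequences passes to the limit. All sufficiently distant blocks contribute nonnegative amounts. We may therefore discard the blocks beyond a large index, pass to the limit on the remaining compact interval, and then let that index grow. This gives $\liminf\mathcal E(u^{(n)})/\nu\ge\mathcal H_w(f)$.

By the min–max principle, these two facts imply convergence of each low eigenvalue. The limits for the two signs are functions of independent Brownian motions. $\square$

## Appendix B. Proof of Theorem 3.1

We omit the index $s$ from $\ell_s$ and $Y_s$ where it is fixed. The first lemma reduces a general Gaussian model to a rank-one model. The matrix $A$ in it is suggested by subordination in free probability (see Kargin, 2015).

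**Lemma B.1.** *Let $\Sigma$ be a symmetric $n\times n$ matrix and $c$ a vector, jointly independent of $G$. Let $\gamma=\gamma_n$ satisfy $s\gamma\ge0$. Put*
$$H=\{(1+\varphi)I-\Sigma\}^{-1},\qquad A=\varphi H-I.$$
*Assume that $\varphi H$ exists and is positive definite with probability tending to one, and that $N(A)=o_{\mathrm P}(\nu)$. Assume also that either $\gamma c=0$ and $w=\infty$, or, in probability,*
$$\Big|\frac{Hc}{|Hc|}-v\Big|\to0,\qquad \hat w:=\frac{\nu(1/\gamma-c'Hc)}{\varphi|Hc|^2}\to w\in(-\infty,\infty],$$
*for deterministic unit vectors $v=v_n$. Then*
$$\ell\big(G(\Sigma+\gamma cc')G'\big)=Y(w,v)+o_{\mathrm P}(1).$$

**Proof.** Fix $x$, write $z=z(x)$, and let
$$B=B(x)=\varphi G'(zI-GG')^{-1}G-I.$$
Given the spectrum of $GG'$ and given $(\Sigma,c)$, the matrix $B$ is a Haar conjugate of a fixed matrix. Sylvester's determinant identity gives
$$\det(zI-G\Sigma G')=\det(zI-GG')\,\frac{\det(I-AB)}{\det(I+A)}.\tag{B.1}$$

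If $\gamma c\ne0$, put $\hat v=Hc/|Hc|$ and write the affine function $a\mapsto\det\{I-(A+a\hat v\hat v')B\}$ as $\Delta_0-a\Delta_1$. By (B.1) and the Sherman–Morrison formula,
$$\frac{\det\{zI-G(\Sigma+\gamma cc')G'\}}{\det(zI-G\Sigma G')}=1-\gamma c'Hc-\gamma\varphi|Hc|^2\frac{\Delta_1}{\Delta_0}.$$
The exceptional case $\gamma c'Hc=1$ follows by continuity. Since $s\gamma>0$ and the perturbation has rank one, we get
$$\{\ell(G(\Sigma+\gamma cc')G')<x\}=\{\ell(G\Sigma G')<x,\ \nu\Delta_1/\Delta_0<\hat w\}.\tag{B.2}$$
Taking $\Sigma=I$, $c=v$ and $\gamma=\gamma_w$ gives in particular
$$\{Y(w,v)<x\}=\{\ell(GG')<x,\ \nu v'Bv<w\}.\tag{B.3}$$

*Step 1: $N(B)=O_{\mathrm P}(n/\nu)$.* By (B.3), Lemma A.2 and the continuity of $F$ at $w=\pm\infty$, the variable $\nu v'Bv$ is tight on the event $\{\ell(GG')<x\}$. Given the spectrum, $v'Bv$ has the law of $g'Bg/|g|^2$ with $g$ standard Gaussian. We have $\mathrm E_g(g'Bg)^2\ge N(B)^2/2$. Hypercontractivity and the Paley–Zygmund inequality show that $|v'Bv|\ge N(B)/(4n)$ with conditional probability bounded away from zero. This proves the bound on $\{\ell(GG')<x\}$.

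To remove the restriction to that event, take $x_1>x$ so large that $\ell(GG')<x_1$ has probability close to one, and put $x_2=x_1+1$. The nonzero eigenvalues of $B(y)-B(x_1)$ are
$$\frac{\varphi\lambda\{z(x_1)-z(y)\}}{\{z(y)-\lambda\}\{z(x_1)-\lambda\}},$$
where $\lambda$ runs over the nonzero eigenvalues of $GG'$. On $\{\ell(GG')<x_1\}$ and for $y=x_2$, they all have the same sign. The sum of their absolute values is then $|\operatorname{tr}B(x_2)-\operatorname{tr}B(x_1)|=O_{\mathrm P}(n/\nu)$.

Replacing $y=x_2$ by $y=x$ multiplies each absolute value by $(x_1-x)|z(x_2)-\lambda|/|z(x)-\lambda|$. The maximum of these factors is $O_{\mathrm P}(1)$, by Lemma A.2 and because the $\Lambda_k(\infty)$ are atomless and tend to infinity. This completes Step 1.

*Step 2: comparison of the events.* We now have $N(A)N(B)/n\to0$ in probability. Applied conditionally, Lemma A.1 gives
$$\sup_{0\le\tau\le1}|\det(I-\tau AB)-1|\le\sum_{k\ge1}|e_k(AB)|=o_{\mathrm P}(1).$$
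The path $\Sigma_\tau=(1+\varphi)I-\varphi(I+\tau A)^{-1}$ joins $I$ to $\Sigma$. By (B.1), with probability tending to one, no eigenvalue of $G\Sigma_\tau G'$ meets $z$ along this path. On that event, $\ell(G\Sigma G')<x$ if and only if $\ell(GG')<x$.

If $\gamma c\neq0$, write $e_k((A+a\hat v\hat v')B)=e_k(AB)+a\,d_k$. Lemma A.1 at $a=0$ and at $a=N(A)$ bounds the conditional $L^2$ norm of $d_k$ by $C^kN(A)^{k-1}\{N(B)/n\}^k$ for $k\ge2$. If $A=0$, these $d_k$ vanish. Hence $\nu\sum_{k\ge2}|d_k|=o_{\mathrm P}(1)$. The case $k=1$ of the lemma, applied to $\hat v\hat v'-vv'$, gives
$$d_1=\hat v'B\hat v=v'Bv+o_{\mathrm P}(1/\nu).$$
Thus $\nu\Delta_1/\Delta_0=\nu v'Bv+o_{\mathrm P}(1)$.

As $F(x,\cdot)$ is continuous, the events in (B.2) and (B.3) differ by an event of vanishing probability. The same conclusion holds when $\gamma c=0$. It holds for every $x$, and $Y(w,v)$ is tight, so the lemma follows. $\square$

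We now pass to the sphere. Take $G=(R_1U_1,\dots,R_nU_n)$, where the variables $pR_i^2\sim\chi^2_{p-1}$ are independent of each other and of the $U_i$. For deterministic $t$, define
$$c_i=t_i(1-t_i^2)^{1/2},\qquad y_i=\frac{c_i}{\varphi+t_i^2},\qquad w_n(\gamma)=\frac{\nu(1/\gamma-c'y)}{\varphi|y|^2},$$
with $w_n(\gamma)=\infty$ if $\gamma c=0$. Define also
$$M(\gamma)=\sum_i(1-t_i^2)U_iU_i'+\gamma\Big(\sum_ic_iU_i\Big)\Big(\sum_ic_iU_i\Big)'.$$
Let $v=y/|y|$, with $v$ arbitrary if $y=0$.

**Lemma B.2.** *Let $t$ and $\gamma$ depend on $n$, with $s\gamma\ge0$, $D/\nu\to\delta\in\mathbb R$ and $w_n(\gamma)\to w\in(-\infty,\infty]$. Then*
$$\ell(M(\gamma))=Y(w,v)-\delta+o_{\mathrm P}(1).$$

**Proof.** For $m=(m_{i1},m_{i2})_{i\le n}\in\mathbb R^{2n}$, let $\Psi(m)$ be the value of $\ell(M(\gamma))$ after $1-t_i^2$ is multiplied by $m_{i1}$ and $c_i$ by $m_{i2}$. Since $s\gamma\ge0$, the variational formula for an extreme eigenvalue shows that $\Psi$ is convex.

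Let $\rho=(R_i^2/\mathrm ER_i^2,\ R_i/\mathrm ER_i)_{i\le n}$, and let $\tilde\rho$ be an independent copy. Both have mean $\mathbf 1$. Products of such vectors are taken coordinatewise.

*Step 1: Gaussian models.* We show that, for $m\in\{\mathbf 1,\tilde\rho,2\tilde\rho-\mathbf 1\}$,
$$\Psi(\rho m)=Y(w,v)-\delta+o_{\mathrm P}(1).\tag{B.4}$$
Put $\alpha_i=m_{i1}/\mathrm ER_i^2$ and $\beta_i=m_{i2}/\mathrm ER_i$. These pairs are i.i.d. and independent of $G$. Expanding the radii around one gives
$$\mathrm E\alpha_i=\frac p{p-1},\qquad\|\alpha_i-1\|_{L^4}+\|\beta_i-1\|_{L^4}=O(p^{-1/2}),\qquad\mathrm E|\beta_i^2-\alpha_i|=O(1/p).$$

Let $\omega=1+\varphi D/n$, which tends to one by (2.2). Set $\Sigma=\operatorname{diag}(\omega\alpha_i(1-t_i^2))$ and $\tilde c_i=\sqrt\omega\,\beta_ic_i$. Then
$$\ell\big(G(\Sigma+\gamma\tilde c\tilde c')G'\big)=\omega\Psi(\rho m)+D/\nu.$$
So (B.4) follows once we check the assumptions of Lemma B.1 for $(\Sigma,\tilde c)$.

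With $\eta_i=(\omega\alpha_i-1)(1-b_i)/\varphi$, we have
$$\varphi H_{ii}=\frac{1-a_i}{1-\eta_i},\qquad A_{ii}=-a_i+(1-a_i)\eta_i+\frac{(1-a_i)\eta_i^2}{1-\eta_i}.$$
Here $\mathrm E\eta_i^2\le C(1/n+\nu^2/n^2)$ and $\max_i|\eta_i|=O_{\mathrm P}(n^{-1/4}+\nu/n)=o_{\mathrm P}(1)$. Since $a_i<1$, the matrix $\varphi H$ is positive definite with probability tending to one.

The $a_i$ have a common sign and $|a_i|\le1/|1+\varphi|$. Therefore
$$\sum_i|a_i|=|\varphi+D|=O(n),\qquad\sum_ia_i^2\le\frac{|\varphi+D|}{|1+\varphi|}=o(\nu^2).$$
It follows that
$$\mathrm E\sum_i(1-a_i)^2\eta_i^2=o(\nu^2),\qquad\mathrm E\sum_i(1-a_i)\eta_i^2=o(\nu).$$
Hence $\operatorname{tr}A^2=o_{\mathrm P}(\nu^2)$ and, by independence of the $\eta_i$,
$$\operatorname{tr}A=-(\varphi+D)+\sum_i(1-a_i)\mathrm E\eta_i+o_{\mathrm P}(\nu).$$
Our choice of $\omega$ gives
$$\sum_i(1-a_i)\mathrm E\eta_i=\frac{p(\varphi+D)}{n(p-1)}\sum_i(1-a_i)(1-b_i).$$
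As $\sum_ib_i=(1+\varphi)(\varphi+D)$, the last sum equals $n(p-1)/p+O((1+|\varphi|)\nu)$. By (2.2), $(|\varphi|+\nu)(1+|\varphi|)=o(n)$. We conclude that $\operatorname{tr}A=o_{\mathrm P}(\nu)$, so $N(A)=o_{\mathrm P}(\nu)$.

If $\gamma c\ne0$, the vector $H\tilde c$ has coordinates $\sqrt\omega\,\beta_iy_i/(1-\eta_i)$. Thus $|H\tilde c-y|=o_{\mathrm P}(|y|)$. Direct calculation gives
$$\tilde c'H\tilde c-c'y=\sum_i\frac{y_i^2}{1-\eta_i}\big\{(1+\varphi)(\omega\alpha_i-1)+\omega(\varphi+t_i^2)(\beta_i^2-\alpha_i)\big\}.$$
After multiplication by $\nu/(\varphi|y|^2)$, this is
$$O_{\mathrm P}\Big(\nu^{-1/2}+\frac1{\nu|1+\varphi|}+\frac\nu p+\frac\nu{\sqrt{np}}\Big)=o_{\mathrm P}(1).$$
Hence $\hat w\to w$ in probability, and (B.4) is proved.

*Step 2: removing the radii.* By (B.4), $\Psi(\rho\tilde\rho)-\Psi(\rho)\to0$ in probability. Exchanging $\rho$ and $\tilde\rho$ gives $\Psi(\rho\tilde\rho)-\Psi(\tilde\rho)\to0$. Thus, for each of the three values of $m$,
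$$\Psi(\rho m)=\Psi(\tilde\rho)+o_{\mathrm P}(1).\tag{B.5}$$

Condition on the $U_i$ and on $\tilde\rho$. By convexity, $\Psi(\rho m)\ge\Psi(m)+\Xi$, where $\Xi$ is a linear form in $\rho-\mathbf 1$. So $\Xi$ is a centered polynomial of degree at most two in the log-concave vector $(R_i)$. Such polynomials satisfy $\|\Xi\|_{L^4}\le C\|\Xi\|_{L^2}$ with a universal $C$ (Carbery and Wright, 2001). Consequently, $\Xi\ge0$ has conditional probability at least a universal $c_0>0$. For every $\varepsilon>0$,
$$c_0\,\mathrm P[\Psi(m)>\Psi(\tilde\rho)+\varepsilon]\le\mathrm P[\Psi(\rho m)>\Psi(\tilde\rho)+\varepsilon]\to0.$$
Both $\Psi(\mathbf 1)$ and $\Psi(2\tilde\rho-\mathbf 1)$ are therefore at most $\Psi(\tilde\rho)+o_{\mathrm P}(1)$. But convexity also gives
$$2\Psi(\tilde\rho)\le\Psi(\mathbf 1)+\Psi(2\tilde\rho-\mathbf 1).$$
Hence $\Psi(\mathbf 1)=\Psi(\tilde\rho)+o_{\mathrm P}(1)$. Together with (B.4) and (B.5), this proves the lemma. $\square$

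**Proof of Theorem 3.1.** It suffices to consider an arbitrary sequence of vectors $t$ and a convergent sequence of thresholds. We denote both the thresholds and their limit by $x$, and write $z=z(x)$ and $W=W(x)$. We may pass to subsequences freely.

We first record two facts about $W$. By (2.2),
$$W=\frac{\nu(1-D)+o(1)}{V},\qquad V:=\frac{\sum_ib_i(1-b_i)}{(1+\varphi)^2}=1-\frac{1-D}{1+\varphi}-\sum_ia_i^2.\tag{B.6}$$
Since $0\le V\le1+|1-D|/|1+\varphi|$ and $\nu|1+\varphi|\to\infty$,
$$\nu(1-D)\to\pm\infty\quad\Longrightarrow\quad W\to\pm\infty.\tag{B.7}$$
Also, $\sum_ib_i=|t|^2+c'y$ and $\sum_ib_i(1-b_i)=\varphi(1+\varphi)|y|^2$. So, if $c\ne0$,
$$W=\frac{\nu(z-|t|^2-c'y)}{\varphi|y|^2}.\tag{B.8}$$

Taking the Schur complement of the entry $\theta'(zI-nS_n)\theta=z-|t|^2$ shows that
$$L_s<x\iff s(z-|t|^2)>0\ \text{ and }\ \ell(M(\gamma))<x,\qquad\gamma=\frac1{z-|t|^2}.\tag{B.9}$$
When the first condition holds, $s\gamma>0$ and $w_n(\gamma)=W$.

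(i) Along subsequences, one of the following four cases occurs.

*Case 1: $s(z-|t|^2)\le0$.* The probability is zero. If $c=0$, then $W=-\infty$. Otherwise, (B.8) and $c_iy_i=(\varphi+t_i^2)y_i^2$ give
$$W\le-\nu\min\{1,(1+\varphi)/\varphi\}\to-\infty.$$
Thus $\Pi_s(x)\to0$.

*Case 2: $D\to+\infty$.* By (B.7), $\Pi_s(x)\to0$. If $s=-$, then $|t|^2\le\varphi(\varphi+D)<z$ eventually, and Case 1 applies.

If $s=+$, put $u_i=t_i/(\varphi+t_i^2)$. Then
$$n\hat\lambda_1\ge\frac{|\sum_iu_iX_i|^2}{|u|^2}=\frac{(\sum_ia_i)^2+|\sum_iy_iU_i|^2}{|u|^2}.$$
We have $|\sum_iy_iU_i|^2=|y|^2\{1+O_{\mathrm P}(p^{-1/2})\}$, as well as $|u|^2-\sum_ia_i\le|y|^2\le|u|^2$ and $|u|^2\le\sum_ia_i/\varphi$. Hence
$$n\hat\lambda_1\ge1+\varphi(\varphi+D-1)-o_{\mathrm P}(\varphi).$$
This exceeds $z$ with probability tending to one.

*Case 3: $D/\nu\to-\infty$.* Again $\Pi_s(x)\to0$. By interlacing, $L_s\ge\ell(M(0))$. Fix $K>0$. Move all $t_i^2$ continuously towards one if $s=+$, and towards zero if $s=-$, until $D=-K\nu$. This is possible for large $n$, because $D$ is positive at the end of the path. The move can only decrease $\ell(M(0))$. Lemma B.2 with $\gamma=0$ therefore gives
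$$\limsup\mathrm P_t[L_s<x]\le F(x-K,\infty).$$
Now let $K\to\infty$.

*Case 4: $s(z-|t|^2)>0$, $D$ is bounded above, $D/\nu\to\delta\in(-\infty,0]$ and $W\to w\in[-\infty,\infty]$.* Here $\Pi_s(x)\to F(x+\delta,w)$. If $w>-\infty$, then (B.9) and Lemmas B.2 and A.2 give the same limit for $\mathrm P_t[L_s<x]$.

If $w=-\infty$, move $\gamma$ towards zero until $w_n(\gamma)=-K$. This can only decrease $\ell(M(\gamma))$. So the upper limit of the probability is at most $F(x+\delta,-K)$, which tends to zero as $K\to\infty$.

(ii) If either marginal probability tends to zero, the claim follows from (i). Otherwise both signs fall under Case 4, with limits $\delta_\pm$ and $w_\pm>-\infty$. With $\phi=\sqrt{n/p}$, the two values of $D$ add up to
$$\sum_i\Big(\frac{t_i^2}{\phi+t_i^2}-\frac{t_i^2}{\phi-t_i^2}\Big)\le0.$$
Along a subsequence one of them is nonpositive, and by (B.7) the corresponding $w_s$ is $+\infty$. The variable $Y_s(\infty,v)$ does not depend on $v$. We may therefore apply Lemma B.2 for both signs with the same $G$ and the same $v$. The claim follows from (B.9) and the independence statement in Lemma A.2. $\square$

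## Appendix C. Proofs of Corollaries 4.1 to 4.4

**Proof of Corollary 4.1.** Put $\bar D=s\vartheta_n$. We show that $\Pi_s(x)$ differs by $o_{\mathrm P}(1)$ from the stated deterministic expression. Both claims then follow from Theorem 3.1.

The variable $\sum_it_i^2/\varphi$ has mean $\varphi+\bar D$. Its variance is at most
$$\epsilon:=\frac{ng_4}{\varphi^2}\le\frac{C(\varphi+\bar D)^2}n\le C\Big\{\nu^{-3}+\frac{(1-\bar D)^2}n\Big\}.$$
With probability tending to one, $\min_i(1+t_i^2/\varphi)\ge c_0$. This is immediate if $s=+$ or if $\limsup p/n<1$. In the remaining case $\epsilon=O(1/p)$, and $\mathrm P[\max_it_i^2>|\varphi|/2]\le4\epsilon$. It follows that
$$\sum_ia_i^2=O_{\mathrm P}(\epsilon),\qquad D=\bar D+O_{\mathrm P}(\sqrt\epsilon+\epsilon).$$

Suppose first that $\bar D=o(n)$. Then
$$1-D=(1-\bar D)\{1+o_{\mathrm P}(1)\}+o_{\mathrm P}(1/\nu).$$
If $\nu(1-\bar D)$ is bounded, then $V\to1$ in probability in (B.6), so $W=\nu(1-\bar D)+o_{\mathrm P}(1)$. If $\nu(1-\bar D)\to\pm\infty$, we use (B.7). In both cases, $\min(D,0)/\nu$ and $\min(\bar D,0)/\nu$ have the same limit in $[-\infty,0]$ along subsequences.

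Suppose next that $|\bar D|\ge c_0n$. Since $\vartheta_n\ge-\sqrt{n/p}$, this forces $\vartheta_n\ge c_0n$. If $s=-$, then
$$D\le\sum_it_i^2/\varphi-\varphi=\bar D\{1+o_{\mathrm P}(1)\},$$
so $D/\nu\to-\infty$. If $s=+$, then $g_2\ge c_0\varphi$. By the Paley–Zygmund inequality, a positive fraction of the $a_i$ then exceed a positive constant, so $D\to\infty$ in probability. In both cases $\Pi_s(x)$ and the deterministic expression tend to zero. $\square$

**Proof of Corollary 4.2.** The limiting matrix of CPV has the law of
$$\sqrt{p/(p+2)}\,\{\Gamma-p^{-1}(\operatorname{tr}\Gamma)I\},$$
where $\Gamma$ is a $p\times p$ GOE matrix with off-diagonal variance one. Its largest eigenvalue is $\lambda_+(\Gamma)+O_{\mathrm P}(p^{-1/2})$. By Tracy and Widom (1996), $c_{p,\alpha}=2\sqrt p+p^{-1/6}\{q_\alpha+o(1)\}$. For $s=+$ we have $\sqrt p/\nu^2=p^{-1/6}(1+\sqrt{p/n})^{4/3}$. The formula now follows from (2.3), Corollary 4.1 and Pólya's theorem.

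The argument of $F$ tends to $q_\alpha-a$ if $p^{7/6}/\sqrt n\to a\in[0,\infty]$. Since $F(\cdot,\infty)$ is strictly increasing, the last assertions follow. $\square$

**Proof of Corollary 4.3.** (i) The density of $t_1$ is proportional to $(1-t^2)^{(p-3)/2}e^{\kappa t^2}$. Put $h(t)=(p-3)/(1-t^2)-2\kappa$. For $p\ge4$, integration by parts gives
$$\mathrm E[t_1^2h(t_1)]=1,\qquad\mathrm E[t_1^4h(t_1)]=3g_2.$$
The function $h$ increases with $t^2$. Chebyshev's association inequality, under the law weighted by $t^2$, therefore yields $g_4\le3g_2^2$. So Corollary 4.1 applies, with $\bar D=s\vartheta_n>0$.

Subtracting the two identities gives $2\kappa(g_2-g_4)=pg_2-1$. Equivalently,
$$\frac{p-2\kappa}{2\kappa\varphi}=\frac{1-pg_4}{\bar D}.$$
As $\kappa$ increases over $\mathbb R$, the moment $g_2$ increases continuously from zero to one. By (2.2), for each real $w$ and all large $n$, there is thus a value of $\kappa$ at which $\bar D=1-w/\nu$. At this value, $pg_4\le3(\varphi+\bar D)^2/n=O(\nu^{-3})$. Hence
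$$\nu\Big\{\frac{p-2\kappa}{2\kappa\varphi}-1\Big\}\to w.$$
Both this expression and $\nu(1-\bar D)$ decrease with $|\kappa|$ on $\{s\kappa>0\}$. Along any sequence $(\kappa_n)$, they therefore have the same subsequential limits in $[-\infty,\infty]$. This proves (i).

(ii) On the relevant range of arguments, $|f(u)-1-u|\le Cu^2e^{C|u|}$. Under uniformity, the even moments of $\sqrt p\,t_1$ are at most those of a standard normal variable. Since $\kappa_n/p=O(\sqrt{p/n})\to0$, we obtain $p^2g_4=O(1)$ and
$$pg_2=\frac{1+3\kappa_n/(p+2)+O(\kappa_n^2/p^2)}{1+\kappa_n/p+O(\kappa_n^2/p^2)}=1+\frac{2\kappa_n}p+O\Big(\frac{|\kappa_n|+\kappa_n^2}{p^2}\Big).$$
This gives the expansion of $\vartheta_n$ and the assumptions of Corollary 4.1. $\square$

**Proof of Corollary 4.4.** Since $|\varphi|\to\infty$, the $a_i$ are uniformly small, and $a_i=t_i^2/\varphi-\{1+o(1)\}t_i^4/\varphi^2$ uniformly in $t_i$. Thus $\mathrm ED\to s\vartheta-\sigma^2$ and $\operatorname{Var}D\to\sigma^2$. Lindeberg's theorem gives $D\Rightarrow\mathcal N(s\vartheta-\sigma^2,\sigma^2)$. By (B.7),
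$$\Pi_s(q_\alpha)=(1-\alpha)\,\mathbb I[D<1]+o_{\mathrm P}(1),$$
and (3.1) gives the result. $\square$

## References

Anderson, T. W. and Stephens, M. A. (1972). Tests for randomness of directions against equatorial and bimodal alternatives. *Biometrika* 59, 613–621.

Baik, J., Ben Arous, G. and Péché, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33, 1643–1697.

Bao, Z., Pan, G. and Zhou, W. (2012). Tracy–Widom law for the extreme eigenvalues of sample correlation matrices. *Electron. J. Probab.* 17. arXiv:1110.5208.

Bingham, C. (1974). An antipodally symmetric distribution on the sphere. *Ann. Statist.* 2, 1201–1225.

Bloemendal, A. and Virág, B. (2013). Limits of spiked random matrices I. *Probab. Theory Related Fields* 156, 795–825. arXiv:1011.1877.

Bordenave, C., Chafaï, D. and García-Zelada, D. (2022). Convergence of the spectral radius of a random matrix through its characteristic polynomial. *Probab. Theory Related Fields* 182. arXiv:2012.05602.

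Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8, 233–248.

Cutting, C., Paindaveine, D. and Verdebout, T. (2020). On the power of axial tests of uniformity on spheres. *Electron. J. Stat.* 14, 2123–2154. Numbering refers to arXiv:1910.09391.

Cutting, C., Paindaveine, D. and Verdebout, T. (2022). Testing uniformity on high-dimensional spheres: the non-null behaviour of the Bingham test. *Ann. Inst. Henri Poincaré Probab. Stat.* 58, 567–602.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces I*, 317–366. North-Holland.

Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. *J. Math. Phys.* 43, 5830–5847.

Halko, N., Martinsson, P.-G. and Tropp, J. A. (2011). Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions. *SIAM Rev.* 53, 217–288.

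Jiang, T. and Pham, T. (2025). Detecting non-uniform patterns on high-dimensional hyperspheres. arXiv:2506.00444.

Kargin, V. (2015). Subordination for the sum of two random matrices. *Ann. Probab.* 43, 2119–2150.

Li, Y., Valkó, B. and Xu, J. (2026). Soft edge limit of the Laguerre beta-ensemble at the lower edge. arXiv:2607.08536.

Mo, M. Y. (2012). Rank 1 real Wishart spiked model. *Comm. Pure Appl. Math.* 65, 1528–1638.

Pham, T. (2026). Exact detection threshold of the packing test. arXiv:2608.00445.

Pillai, N. S. and Yin, J. (2012). Edge universality of correlation matrices. *Ann. Statist.* 40, 1737–1763.

Ramírez, J. A. and Rider, B. (2017). Spiking the random matrix hard edge. *Probab. Theory Related Fields* 169. arXiv:1506.04988.

Ramírez, J. A., Rider, B. and Virág, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. *J. Amer. Math. Soc.* 24, 919–944.

Tracy, C. A. and Widom, H. (1996). On orthogonal and symplectic matrix ensembles. *Comm. Math. Phys.* 177, 727–754.

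Wen, J., Xie, J., Yu, L. and Zhou, W. (2022). Tracy–Widom limit for the largest eigenvalue of high-dimensional covariance matrices in elliptical distributions. *Bernoulli* 28. arXiv:1901.05166.

[P1] Tracy–Widom–Airy statistics at each spectral edge for sample covariance matrices with non-linear data (2026). arXiv:2612.21535.

[P2] Sample covariance matrices under quadratic-form concentration: an anisotropic local law and Tracy–Widom fluctuations at a random edge (2026). arXiv:2612.24223.
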